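\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathrm d}}
\def\mR{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mD{{\mathbb D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Kinetic Porous Medium and Fast Diffusion Equations]
{Uniqueness of Generalized Solutions for Kinetic Porous Medium and Fast Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords:} Kinetic Fokker--Planck equation, Nonlinear diffusion,
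Renormalization, Density dependent SDE, Convex integration}

\begin{abstract}
We prove a Brezis--Crandall type uniqueness theorem for the kinetic equation
$\p_tf+v\cdot\nabla_xf=\Delta_v\Psi(f)$, for a class of nonlinearities containing all powers $f^m$, $m>0$.
Every locally bounded nonnegative distributional solution is continuous and renormalized.
This gives $L^1$-contraction and uniqueness with no energy or entropy condition.
As an application, the associated density dependent Langevin equation is well posed in law,
in the class of bounded densities, for $m>1-1/d$.
We also show that boundedness cannot be dropped: if $m$ is large or close to zero,
a Gaussian initial value gives rise to infinitely many probability solutions.
\end{abstract}

\maketitle

\section{Introduction}

Consider the following nonlinear kinetic equation for a nonnegative function $f(t,x,v)$,
where $x,v\in\mR^d$:
\begin{equation}\label{PDE}
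\p_tf+v\cdot\nabla_xf=\Delta_v\Psi(f),\qquad f(0)=f_0.
\end{equation}
We always assume that
\begin{equation}\label{H}
\Psi\in C([0,\infty))\cap C^1((0,\infty)),\qquad \Psi(0)=0,\qquad \Psi'>0\ \text{ on }(0,\infty).
\end{equation}
The main examples are $\Psi(s)=s^m$ with $m>1$ (porous medium) and $0<m<1$ (fast diffusion).
For these, (\ref{PDE}) is the forward equation of the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\dif X_t=V_t\,\dif t,\qquad \dif V_t=\sqrt{2f^{m-1}(t,X_t,V_t)}\,\dif W_t,
\end{equation}
where $W$ is a Brownian motion, $f(t,\cdot)$ is the density of $(X_t,V_t)$, and $f^{m-1}:=0$ where $f=0$.
We write
$$
Y:=\p_t+v\cdot\nabla_x,\qquad \mD_T:=(0,T)\times\mR^{2d}.
$$
The symbols $\nabla$, $\mathrm{div}$ and $\Delta$ without subscript act on $v$ only.

For the spatially homogeneous equation $\p_tf=\Delta\Psi(f)$, Brezis and Crandall \cite{BC}
proved that bounded integrable distributional solutions are unique.
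Dahlberg and Kenig \cite{DK1,DK2} removed the boundedness for nonnegative solutions of the porous medium equation:
such solutions are always continuous and are determined by their initial trace.
Uniqueness in the distributional class is what one needs for an SDE,
because It\^o's formula gives the equation for the density and gives no bound on its derivatives (cf.\ \cite{BR}).

The theory of (\ref{PDE}) is recent. Brigati, Carlier and Dolbeault \cite{BCD} found its fundamental solution
for $|m-1|<1/d$. Bouin, Dolbeault and Mellet \cite{BDM} studied well-posedness and diffusion limits
for the equation with a friction term. Hao, Wu and Zhang \cite{HWZ} constructed solutions of (\ref{PDE})
for $0<m\leq1$ and $f_0\in L^1\cap L^2$. For $m\geq1-1/d$ they proved uniqueness among mass-preserving
renormalized kinetic solutions, whose definition includes a square integrable velocity gradient
and a family of entropy inequalities. They also constructed a weak solution of (\ref{SDE}) for $1-1/d<m\leq1$,
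leaving its uniqueness open. To our knowledge, neither the Brezis--Crandall theorem nor the
Dahlberg--Kenig theorem has been decided for (\ref{PDE}).
We show that the first extends to nonnegative solutions of (\ref{PDE}) and that the second does not.

The method of \cite{BC} rests on the fact that $\int wu=0$ for every compactly supported smooth
solution of $\p_tw=\Delta u$. When $\p_t$ is replaced by $Y$, this integral can be positive (see Lemma \ref{Wave}).
We therefore argue differently. If $f\leq M$, then $M-f$ is a nonnegative solution of a linear equation
which is uniformly elliptic in $v$, however degenerate $\Psi$ is at zero. Hence it satisfies a reverse H\"older inequality.
We use this to show that $f$ is continuous near every point at which its essential upper limit is positive.
At the other points continuity is automatic. Once $f$ is continuous, it can be differentiated on $\{f>0\}$,
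and the equation can be renormalized in the sense of DiPerna and Lions \cite{DL}.

Reverse H\"older inequalities for adjoint solutions go back to Fabes and Stroock \cite{FS}.
The kinetic one is a local dual form of the Krylov--Aleksandrov estimates recently obtained by
Hao and Zhang \cite{HZ} and by Loher, Mooney, Mouhot, Niebel, Silvestre and Zhu \cite{LMM}.
We claim no novelty for it, but we include a proof of the form we need.

The results are stated in Section 2. Section 3 proves continuity, and Section 4 proves
renormalization and uniqueness. Section 5 treats SDE (\ref{SDE}).
Section 6 constructs the unbounded solutions. The reverse H\"older inequality is proved in the appendix.

\section{Statements of Main Results}

Integrals without a differential are taken with respect to Lebesgue measure.
The Sobolev space $H^1$ always refers to all of the variables $z=(t,x,v)$.

\begin{definition}
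Let $\Omega\subset\mR^{1+2d}$ be open. A function $f\geq0$ with $f,\Psi(f)\in L^1_{loc}(\Omega)$
is a generalized solution in $\Omega$ if $Yf=\Delta\Psi(f)$ in the sense of distributions.
It is a generalized solution in $\mD_T$ with initial value $f_0$ if
$f,\Psi(f)\in L^1_{loc}([0,T)\times\mR^{2d})$ and
$$
\int_{\mD_T}\big(fY\phi+\Psi(f)\Delta\phi\big)+\int_{\mR^{2d}}f_0\phi(0)=0,
\qquad\forall\phi\in C^\infty_c([0,T)\times\mR^{2d}).
$$
\end{definition}

Our first result is local. It combines Propositions \ref{Cont} and \ref{Ren} below.

\begin{theorem}\label{Main1}
Assume (\ref{H}). Every generalized solution $f\in L^\infty_{loc}(\Omega)$ has a continuous version,
and $f\in H^1_{loc}(\{f>0\})$. Moreover:
\begin{enumerate}[{\rm (I)}]
\item If $\beta\in C^2([0,\infty))$ vanishes near zero and $\Psi_\beta(s):=\int_0^s\beta'\Psi'$, then
\begin{equation}\label{ren}
Y\beta(f)=\Delta\Psi_\beta(f)-\beta''(f)\Psi'(f)|\nabla f|^2,
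\end{equation}
and each of the three terms belongs to $L^1_{loc}(\Omega)$.
\item Any two such solutions satisfy, in the sense of distributions,
\begin{equation}\label{Kato}
Y(f_1-f_2)^+\leq\Delta\big(\Psi(f_1)-\Psi(f_2)\big)^+.
\end{equation}
\end{enumerate}
\end{theorem}

From now on, bounded solutions are identified with their continuous versions.
For the Cauchy problem we have:

\begin{theorem}\label{Main2}
Assume (\ref{H}). Let $f_1,f_2\in L^\infty(\mD_T)$ be generalized solutions with initial values
$f_{1,0},f_{2,0}\in L^\infty(\mR^{2d})$. Suppose that one of the following conditions holds:
\begin{enumerate}[{\rm (i)}]
\item $d=1$, or $\Psi$ is H\"older continuous of order $1-1/d$ near zero;
\item $(f_1-f_2)^+\in L^1(\mD_T)$, and either $d\geq3$ or $|v|(f_1-f_2)^+\in L^1(\mD_T)$.
\end{enumerate}
Then
\begin{equation}\label{contr}
\int\big(f_1(t)-f_2(t)\big)^+\leq\int(f_{1,0}-f_{2,0})^+,\qquad\forall t\in(0,T).
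\end{equation}
\end{theorem}

\begin{remark}
For $\Psi(s)=s^m$, this gives uniqueness in $L^\infty(\mD_T)$ when $m\geq1-1/d$, with no decay at infinity.
It also gives uniqueness in $L^1\cap L^\infty(\mD_T)$ for every $m>0$, except when $d=2$ and $m<1/2$.
In that case we need a first moment in $v$, and we do not know whether it can be dispensed with.
\end{remark}

The next result settles uniqueness for (\ref{SDE}) in the class of bounded densities.

\begin{theorem}\label{Main3}
Let $m>1-1/d$ and let $f_0$ be a bounded probability density on $\mR^{2d}$.
Then SDE (\ref{SDE}) has a weak solution on $[0,T)$ with initial density $f_0$ and with $f\in L^\infty(\mD_T)$.
Any two such solutions have the same law.
\end{theorem}

Finally, nonnegativity alone does not imply uniqueness, in contrast with \cite{DK1,DK2}.

\begin{theorem}\label{Main4}
There is a constant $m_0=m_0(d)\geq1$ with the following property.
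Let $\Psi(s)=s^m$ with $m>m_0$ or $0<m<1/m_0$, and let $f_0$ be the standard Gaussian density.
Then for some $p>1$ there are infinitely many generalized solutions with initial value $f_0$ such that
$f,f^m\in L^1\cap L^p(\mD_T)$ and, for almost all $t$,
$$
\int f(t)=1,\qquad\int(|x|^2+|v|^2)f(t)\leq C_T.
$$
\end{theorem}

By Theorem \ref{Main2}, at most one of these solutions is bounded.

\section{Continuity of Generalized Solutions}

We use the Galilean group law, the kinetic dilations and a homogeneous norm:
\begin{gather*}
z\circ z':=(t+t',\,x+x'+t'v,\,v+v'),\qquad\delta_rz:=(r^2t,r^3x,rv),\\
\|z\|:=\max\big\{|t|^{1/2},\ |x-tv/2|^{1/3},\ |v|\big\}.
\end{gather*}
The quantity $y=x-tv/2$ composes as $y+y'+(t'v-tv')/2$. It follows that
$\|z\circ z'\|\leq\|z\|+\|z'\|$ and $\|z^{-1}\|=\|z\|$, so $\|z^{-1}\circ z'\|$ is a distance.
Its balls are denoted by $B_r(z)$, and $B_r:=B_r(0)$.
Lebesgue measure is invariant under left and right translations, and $|B_r(z)|=r^Q|B_1|$ with $Q:=4d+2$.
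In particular, the covering and differentiation theorems of Vitali and Lebesgue hold for these balls. We put
$$
w^{z,r}(\zeta):=w(z\circ\delta_r\zeta).
$$
The equation $Yw=\Delta u$ is invariant under $(w,u)\mapsto(w^{z,r},u^{z,r})$.
With the Euclidean $C^k$-norm, we define
$$
|w|_{-k}:=\sup\Big\{\Big|\int w\phi\Big|:\ \phi\in C^\infty_c(B_1),\ \|\phi\|_{C^k}\leq1\Big\}.
$$
Below, $0<\lambda\leq\Lambda$, and constants $C$ may depend on $d,\lambda,\Lambda$.

We start with three lemmas.

\begin{lemma}\label{Lin}
Let $a_0\in[\lambda,\Lambda]$ be a constant and $1<p<\infty$. Suppose that $w,G\in L^p(B_1)$ satisfy
$Yw-a_0\Delta w=\Delta G$ in $B_1$. Then $w=h+g$ in $B_1$, where
$$
\|g\|_{L^p(B_1)}\leq C_p\|G\|_{L^p(B_1)},\qquad|g|_{-3}\leq C|G|_{-1},\qquad
\|h\|_{C^1(B_{1/2})}\leq C\big(|w|_{-3}+|G|_{-1}\big).
$$
\end{lemma}

\begin{proof}
Let $\zeta_s:=(s,\sqrt{2a_0}\int_0^sW_r\dif r,\sqrt{2a_0}W_s)$. For $\phi\in C^\infty_c(\mR^{1+2d})$ put
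$\cG\phi(z):=\int_0^\infty\mE\phi(z\circ\zeta_s)\dif s$, so that $\cG(Y+a_0\Delta)\phi=-\phi$.
The $L^p$-estimate for the Kolmogorov operator (cf.\ \cite{BCM}) states that
$$
\|\Delta\cG\phi\|_{L^{p'}(\mR^{1+2d})}\leq C_p\|\phi\|_{L^{p'}(\mR^{1+2d})},\qquad p'=p/(p-1).
$$
If $\phi\in C^\infty_c(B_1)$ and $z\in B_1$, only $s\leq2$ contributes to $\cG\phi(z)$.
Differentiating under the integral, we get $\|\Delta\cG\phi\|_{C^1(B_1)}\leq C\|\phi\|_{C^3}$.

Take $\chi\in C^\infty_c(B_1)$ with $\chi=1$ on $B_{3/4}$, and define $g$ by
$\int g\phi=\int\chi G\,\Delta\cG\phi$. The two bounds on $g$ follow, and $(Y-a_0\Delta)g=\Delta(\chi G)$.
Thus $h:=w-g$ solves $(Y-a_0\Delta)h=0$ in $B_{3/4}$, and is smooth there by hypoellipticity.
If $\chi_1\in C^\infty_c(B_{3/4})$ equals $1$ on $B_{2/3}$, then
$$
(Y-a_0\Delta)(\chi_1h)=h\,(Y\chi_1+a_0\Delta\chi_1)-2a_0\,\mathrm{div}(h\nabla\chi_1)
$$
vanishes on $B_{2/3}$. Kolmogorov's fundamental solution is smooth off the diagonal.
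Hence $h(z)=\int hk_z$ for $z\in B_{1/2}$, where $k_z\in C^\infty_c(B_1)$ and its first derivatives in $z$
are bounded in $C^3$. This gives $\|h\|_{C^1(B_{1/2})}\leq C|h|_{-3}$, and the last bound follows.
\end{proof}

The second lemma is a version of Simon's absorption lemma \cite{Si}.

\begin{lemma}\label{Abs}
There is $\eps_*=\eps_*(d)>0$ such that the following holds. If $1\leq p<\infty$, $g\in L^p(B_1)$ and
$$
\|g\|_{L^p(B_{r/4}(z))}\leq\eps_*\|g\|_{L^p(B_r(z))}+Ar^{-Q}\qquad\text{whenever }\|z\|+r\leq1,
$$
then $\|g\|_{L^p(B_{1/2})}\leq CA$.
\end{lemma}

\begin{proof}
Let $S:=\sup\{r^Q\|g\|_{L^p(B_r(z))}:\|z\|+2r\leq1\}<\infty$.
Each ball in this supremum is covered by $N=N(d)$ balls $B_{r/8}(z_i)$ with $z_i\in B_r(z)$.
Applying the hypothesis to $B_{r/2}(z_i)$, we obtain $S\leq N2^Q(\eps_*S+A)$. Take $\eps_*=2^{-Q-1}/N$.
\end{proof}

The third lemma is the reverse H\"older inequality, which is proved in the appendix.

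\begin{lemma}\label{RH}
There are $q>1$ and $C$, depending only on $d,\lambda,\Lambda$, such that the following holds.
If $a$ is measurable, $\lambda\leq a\leq\Lambda$, and $0\leq w\in L^\infty(B_1)$ satisfies $Yw=\Delta(aw)$ in $B_1$, then
$$
\|w\|_{L^q(B_{1/2})}\leq C\|w\|_{L^1(B_1)}.
$$
\end{lemma}

We now show that a solution which is close in mean to its upper bound is continuous.

\begin{proposition}\label{Eps}
Let $I\subset(0,\infty)$ be compact. There are $\eps_0,C>0$, depending only on $d,\Psi,I$, such that the following holds.
If $M\in I$ and $f$ is a generalized solution in $B_1$ with
$$
0\leq f\leq M,\qquad\fint_{B_1}(M-f)\leq\eps_0,
$$
then a version of $f$ satisfies $|f(z)-f(z')|\leq C\|z^{-1}\circ z'\|^{1/2}$ on $B_{1/4}$.
\end{proposition}

\begin{proof}
Put $w:=M-f$, $\Phi_M(s):=\Psi(M)-\Psi(M-s)$ and $a_0:=\Psi'(M)$.
By (\ref{H}), there are $\lambda,\Lambda>0$ depending only on $\Psi$ and $I$ such that
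\begin{equation}\label{ell}
Yw=\Delta\Phi_M(w),\qquad\lambda s\leq\Phi_M(s)\leq\Lambda s\quad\text{for }0\leq s\leq M.
\end{equation}
Let $q$ be as in Lemma \ref{RH} and fix $p\in(1,q)$.

{\it Step 1.} We claim that for each $\eta\in(0,1)$ there is $\eps_1>0$ such that,
if $c:=\fint_{B_1}w\leq\eps_1$, then $G:=\Phi_M(w)-\Phi_M(c)-a_0(w-c)$ satisfies
\begin{equation}\label{small}
\|G\|_{L^p(B_{1/2})}\leq\eta\|w-c\|_{L^p(B_1)}.
\end{equation}
Choose $\sigma\in(0,\min I)$ so that $|\Phi_M'-a_0|\leq\eta/2$ on $[0,\sigma]$ for all $M\in I$.
Let $\ell\in(0,\sigma)$ and $\eps_1:=21^{-Q}\ell$.
For a Lebesgue point $z\in B_{1/2}$ with $w(z)>\ell$, let $r$ be the largest radius in $(0,1/2]$ with
$\fint_{B_r(z)}w\geq\ell$. Then $r<1/20$, and so $\fint_{B_{10r}(z)}w<\ell$. Lemma \ref{RH} gives
$$
\int_{B_{5r}(z)}w^q\leq C\ell^q|B_r|\leq C\ell^{q-1}\int_{B_r(z)\cap\{w>\ell/2\}}w.
$$
We select a disjoint subfamily of these balls whose fivefold enlargements cover all such points.
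Since $c\leq\ell/4$, we obtain
$$
\int_{B_{1/2}\cap\{w>\ell\}}w^q\leq C\ell^{q-1}\int_{B_1\cap\{w>\ell/2\}}w\leq C\ell^{q-p}\int_{B_1}|w-c|^p.
$$
On $\{w\leq\sigma\}$ we have $|G|\leq\frac\eta2|w-c|$. On $\{w>\sigma\}$ we have $|G|\leq Cw$, and hence
$$
\int_{B_{1/2}\cap\{w>\sigma\}}|G|^p\leq C\sigma^{p-q}\int_{B_{1/2}\cap\{w>\ell\}}w^q
\leq C(\ell/\sigma)^{q-p}\int_{B_1}|w-c|^p.
$$
Taking $\ell$ small proves (\ref{small}).

{\it Step 2.} For $z\in B_{1/2}$ and $r\leq1/2$, let
$$
c(r):=\fint_{B_r(z)}w,\qquad E(r):=\Big(\fint_{B_r(z)}|w-c(r)|^p\Big)^{1/p}.
$$
Suppose that $c(r)\leq\eps_1$. We apply Step 1 to $w^{z,r}$, and then Lemma \ref{Lin}, rescaled to $B_{1/2}$,
to $w^{z,r}-c(r)$. For $\theta\leq1/4$ the smooth part oscillates by at most $C\theta E(r)$ on $B_\theta$. Thus
$$
E(\theta r)\leq C(\theta+\eta\theta^{-Q})E(r)\leq\theta^{1/2}E(r),
$$
if we fix first $\theta$ and then $\eta$ small. Moreover,
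$$
|c(\theta r)-c(r)|\leq\theta^{-Q}E(r),\qquad c(1/2)+E(1/2)\leq C\eps_0^{1/p}.
$$
If $\eps_0$ is small, it follows by induction that $c(\theta^k/2)\leq C\eps_0^{1/p}\leq\eps_1$ and
$E(\theta^k/2)\leq\theta^{k/2}E(1/2)$ for all $k$. Hence $E(r)\leq Cr^{1/2}$, uniformly in $z\in B_{1/2}$.
The conclusion follows from Campanato's criterion.
\end{proof}

To verify the hypothesis of this proposition we need a minimum principle.

\begin{lemma}\label{Zero}
Let $0\leq w\in L^\infty(\mR^{1+2d})$ satisfy $Yw=\Delta(aw)$, where $\lambda\leq a\leq\Lambda$.
Suppose that $w(z)\leq C\|z\|^{1/2}$ and that $a(z)\to a_0$ as $z\to0$. Then $w=0$ a.e.
\end{lemma}

\begin{proof}
For $\tau:=-t>0$, let
$$
S:=\frac{6|x+\tau v/2|^2}{\tau^3}+\frac{|v|^2}{2\tau},\qquad\text{so that}\qquad
YS=\frac12|\nabla S|^2,\quad\Delta S=\frac{4d}\tau.
$$
For $0<\lambda'\leq\Lambda'$ put $\phi:=\tau^{-2d\Lambda'/\lambda'}e^{-S/(2\lambda')}$.
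Wherever $\lambda'\leq a\leq\Lambda'$, we have
\begin{equation}\label{bar}
\frac{(Y+a\Delta)\phi}\phi=\frac{2d(\Lambda'-a)}{\lambda'\tau}+\frac{a-\lambda'}{4\lambda'^2}|\nabla S|^2\geq0.
\end{equation}

First take $\lambda'<a_0<\Lambda'$ with $2d\Lambda'/\lambda'<2d+1/4$. By scaling,
$$
\int_{\mR^{2d}}w\phi\leq C\tau^{2d+1/4-2d\Lambda'/\lambda'}\to0\qquad\text{as }t\uparrow0.
$$
The nonempty open sets $\{\phi>k\}$ shrink to the origin as $k\to\infty$.
Fix $k$ such that $\lambda'\leq a\leq\Lambda'$ on $\{\phi>k\}$.
Let $F$ be smooth and convex, with $F=0$ on $[0,k]$ and $0<F(s)\leq s$ for $s>k$.
Then $(Y+a\Delta)F(\phi)\geq0$. So $t\mapsto\int_{\mR^{2d}}wF(\phi)$ is essentially nondecreasing on $(-\infty,0)$,
and it tends to zero as $t\uparrow0$. Therefore $w=0$ on $\{\phi>k\}$.

After a left translation, $w$ vanishes near the origin. We now use (\ref{bar}) with $\lambda'=\lambda$ and $\Lambda'=\Lambda$.
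The function $t\mapsto\int_{\mR^{2d}}w\phi$ is essentially nondecreasing, and it is $O(e^{-c/\tau})$ as $t\uparrow0$.
Hence $w=0$ for $t<0$. Finally, $\psi:=(1+|x|^2+|v|^2)^{-d-1}$ satisfies $|Y\psi|+|\Delta\psi|\leq C\psi$.
Gronwall's inequality for $\int_{\mR^{2d}}w\psi$ gives $w=0$ for $t>0$.
\end{proof}

\begin{proposition}\label{Cont}
Every generalized solution $f\in L^\infty_{loc}(\Omega)$ has a continuous version.
\end{proposition}

\begin{proof}
Let $f^*(z):=\lim_{r\downarrow0}\operatorname{ess\,sup}_{B_r(z)}f$.
This function is upper semicontinuous, and $0\leq f\leq f^*$ a.e.
So $f^*$ is continuous at its zeros, and $f=f^*$ a.e.\ on its zero set.
It remains to show that $f$ has a continuous version near any $z_0$ with $M:=f^*(z_0)>0$;
that version then equals $f^*$ near $z_0$.

Suppose that it does not. Let $\eps_0$ correspond to $I=[M,2M]$, and let
$M_n:=\operatorname{ess\,sup}_{B_{2/n}(z_0)}f\downarrow M$.
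Choose Lebesgue points $z_n\in B_{1/n^3}(z_0)$ with $f(z_n)\to M$.
For large $n$ we have $z_0\in B_{1/(4n^2)}(z_n)$, so Proposition \ref{Eps} forces
$$
\fint_{B_{1/n^2}(z_n)}(M_n-f)>\eps_0,\qquad\text{while}\qquad M_n-f(z_n)<\eps_0.
$$
Hence there is $r_n\in(0,1/n^2)$ such that $w_n:=(M_n-f)^{z_n,r_n}$ has mean exactly $\eps_0$ on $B_1$.
The function $w_n$ is nonnegative on $B_n$ and solves (\ref{ell}) there, with $M_n$ in place of $M$.
Along a subsequence, $w_n$ and $\Phi_{M_n}(w_n)$ converge weakly$^*$ in $L^\infty_{loc}$ to bounded functions
$w,u\geq0$ on $\mR^{1+2d}$, and
$$
Yw=\Delta u,\qquad\lambda w\leq u\leq\Lambda w,\qquad\fint_{B_1}w=\eps_0.
$$
By Proposition \ref{Eps}, the $w_n$ are uniformly H\"older continuous on $B_{1/4}$, and $w_n(0)\to0$.
Thus $u=\Phi_M(w)$ on $B_{1/4}$, and $w(z)\leq C\|z\|^{1/2}$.
Put $a:=u/w$ where $w>0$ and $a:=\Psi'(M)$ elsewhere. Then $a(z)\to\Psi'(M)$ as $z\to0$.
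Lemma \ref{Zero} gives $w=0$, a contradiction.
\end{proof}

\section{Renormalization and Uniqueness}

For a coordinate vector $e$ of $\mR^{1+2d}$, put
$$
\tau_sw(z):=w((se)\circ z),\qquad D_sw:=(\tau_sw-w)/s.
$$
Each $(\tau_s)_{s\in\mR}$ is a measure preserving group which commutes with $Y$ and $\Delta$.
The generators are $\p_t$, $\p_{x_i}$ and $\p_{v_i}+t\p_{x_i}$, and they span all directions.

\begin{lemma}\label{Diff}
For each $a_0>0$ there is $\eps_2>0$ such that the following holds.
Let $w,u\in L^\infty(B_2)$ satisfy $Yw=\Delta u$. Suppose that for every $e$ and all small $s$,
$$
|D_su-a_0D_sw|\leq\eps_2|D_sw|+F_s\quad\text{on }B_1,\qquad\sup_s\|F_s\|_{L^2(B_1)}<\infty.
$$
Then $w\in H^1(B_{1/2})$.
\end{lemma}

\begin{proof}
We have $(Y-a_0\Delta)D_sw=\Delta(D_su-a_0D_sw)$. Let $\|z\|+r\leq1$.
Moving $D_s$ onto the test function, we get $|(D_sw)^{z,r}|_{-3}\leq Cr^{-3}\|w\|_\infty$ for small $s$.
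Since $Q/2\geq3$, Lemma \ref{Lin} with $p=2$ gives
$$
\|D_sw\|_{L^2(B_{r/2}(z))}\leq C\eps_2\|D_sw\|_{L^2(B_r(z))}+C\|F_s\|_{L^2(B_1)}+C\|w\|_\infty.
$$
If $C\eps_2\leq\eps_*$, Lemma \ref{Abs} bounds $D_sw$ in $L^2(B_{1/2})$ uniformly in $s$.
\end{proof}

Fix a smooth convex function $\beta_1$ with $\beta_1=0$ on $[0,1/2]$, $\beta_1''>0$ on $[1,2]$
and $\beta_1'=1$ on $[3,\infty)$. For $k>0$ let $\beta_k(s):=k\beta_1(s/k)$ and $\Psi_k:=\Psi_{\beta_k}$. Then
\begin{equation}\label{app}
0\leq s-\beta_k(s)\leq3k,\qquad0\leq\Psi(s)-\Psi_k(s)\leq\Psi(3k).
\end{equation}

\begin{proposition}\label{Ren}
Every generalized solution $f\in L^\infty_{loc}(\Omega)$ belongs to $H^1_{loc}(\{f>0\})$,
and (I) and (II) of Theorem \ref{Main1} hold. Moreover,
\begin{equation}\label{mu}
\mu_k[f]:=\beta_k''(f)\Psi'(f)|\nabla f|^2\to0\quad\text{in }L^1_{loc}(\Omega)\text{ as }k\downarrow0.
\end{equation}
\end{proposition}

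\begin{proof}
Let $f(z_0)>0$ and $a_0:=\Psi'(f(z_0))$. By Proposition \ref{Cont} and the mean value theorem,
for small $r$ the pair $(f^{z_0,r},\Psi(f^{z_0,r}))$ satisfies the hypothesis of Lemma \ref{Diff} with $F_s=0$.
Hence, on the open set $\{f>0\}$, we have $f\in H^1_{loc}$ and $\Delta\Psi(f)=Yf\in L^2_{loc}$.
On this set, (I) follows from the chain rule and the product rule applied to
$\nabla\Psi_\beta(f)=\beta'(f)\nabla\Psi(f)$.
In a neighborhood of $\{f=0\}$ all terms of (\ref{ren}) vanish, because $f$ is continuous. This proves (I).

By (\ref{ren}) and (\ref{app}),
$$
\mu_k[f]=Y\big(f-\beta_k(f)\big)-\Delta\big(\Psi(f)-\Psi_k(f)\big)\to0
$$
in the sense of distributions. Since $\mu_k[f]\geq0$, this proves (\ref{mu}).

For (II), let $w_k:=\beta_k(f_1)-\beta_k(f_2)$ and $u_k:=\Psi_k(f_1)-\Psi_k(f_2)$.
Then $w_k\in H^1_{loc}$, $\Delta u_k\in L^1_{loc}$ and $\{w_k>0\}=\{u_k>0\}$.
Kato's inequality \cite{Ka} in the variable $v$ gives
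$$
Yw_k^+=1_{\{u_k>0\}}\big(\Delta u_k-\mu_k[f_1]+\mu_k[f_2]\big)\leq\Delta u_k^++\mu_k[f_2].
$$
Letting $k\downarrow0$, we obtain (\ref{Kato}).
\end{proof}

By definition, the initial value is attained only weakly. We show next that it is attained strongly.

\begin{lemma}\label{Trace}
If $f\in L^\infty(\mD_T)$ is a generalized solution with initial value $f_0$, then
$f(t)\to f_0$ in $L^1_{loc}(\mR^{2d})$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Let $K\subset\mR^{2d}$ be compact. Testing (\ref{ren}) against a cutoff function of $(x,v)$,
we see that $\mu_k[f]\in L^1((0,T)\times K)$ for every $k>0$.
Using finitely many values of $k$, we deduce that $1_{\{f\geq\kappa\}}\nabla f\in L^2((0,T)\times K)$ for every $\kappa>0$.
So, for fixed $k$ and $\chi\in C^\infty_c(\mR^{2d})$, the function $b:=\chi\beta_k(f)$ satisfies
$$
Yb-\Delta b=\mathrm{div}F+H,\qquad F:=\chi\nabla\Psi_k(f)-\nabla b\in L^2(\mD_T),\qquad H\in L^1(\mD_T).
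$$
Let $P_t$ be the semigroup generated by $v\cdot\nabla_x+\Delta$. For $\phi\in C^\infty_c(\mR^{2d})$ we have
$\|P_t\phi\|_\infty\leq\|\phi\|_\infty$ and $\int_0^\infty\|\nabla P_t\phi\|_2^2\dif t\leq\|\phi\|_2^2$.
Testing with $P_{t-\cdot}\phi$ on $(s,t)$, we get
$$
\Big|\int b(t)\phi-\int b(s)P_{t-s}\phi\Big|\leq\|F\|_{L^2(\mD_t)}\|\phi\|_2+\|H\|_{L^1(\mD_t)}\|\phi\|_\infty.
$$
Let $s\downarrow0$ along a sequence for which $b(s)$ converges weakly in $L^2$ to some $b_0$.
It follows that $b(t)-P_t^*b_0\to0$ in $L^1_{loc}$ as $t\downarrow0$, and hence $b(t)\to b_0$ in $L^1_{loc}$.
As $k$ and $\chi$ are arbitrary, (\ref{app}) shows that $f(t)$ is Cauchy in $L^1_{loc}$ as $t\downarrow0$.
Its limit is the weak limit $f_0$.
\end{proof}

The behavior at infinity is handled by the next lemma.
Case (i) adapts an argument of Herrero and Pierre \cite{HP}.

\begin{lemma}\label{Glob}
Let $\omega$ be a bounded concave modulus of continuity. Let $w,u\in L^\infty(\mD_T)$ be nonnegative, with
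$$
Yw\leq\Delta u,\qquad u\leq\omega(w),\qquad w(t)\to w_0\ \text{ in }L^1_{loc}\text{ as }t\downarrow0.
$$
Then $\int w(t)\leq\int w_0$ for almost all $t$ in each of the following cases:
\begin{enumerate}[{\rm (i)}]
\item $\omega(s)\leq Cs^{1-1/d}$;
\item $w\in L^1(\mD_T)$, and either $d\geq3$ or $|v|w\in L^1(\mD_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w_0\in L^1$.

(i). For $R\geq1$ let $\psi_R:=\big(1+R^{-2}(|x-tv|^2+|v|^2)\big)^{-d-1}$.
Then $Y\psi_R=0$, $|\Delta\psi_R|\leq C_TR^{-2}\psi_R$ and $\int_{\mR^{2d}}\psi_R=cR^{2d}$.
Hence $y_R(t):=\int w(t)\psi_R(t)$ satisfies, for almost all $t$,
\begin{equation}\label{yR}
y_R(t)\leq\int w_0+C\int_0^tJ_R(s)\dif s,\qquad J_R:=R^{-2}\int_{\mR^{2d}}u\psi_R.
\end{equation}
By Jensen's inequality, $J_R\leq CR^{2d-2}\omega(CR^{-2d}y_R)\leq C(1+y_R)$.
So $y_R$ and $J_R$ are bounded uniformly in $R$, and $w\in L^\infty(0,T;L^1)$.
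Applying Jensen's inequality only outside the Euclidean ball of radius $N$, we get
$$
J_R\leq C_NR^{-2}+CR^{2d-2}\omega\Big(CR^{-2d}\int_{|(x,v)|>N}w\Big).
$$
Let $R\to\infty$ and then $N\to\infty$. Using $\omega(0+)=0$ if $d=1$, and the bound on $\omega$ if $d\geq2$,
we find that $J_R(s)\to0$ for almost all $s$. The claim follows from (\ref{yR}) by dominated convergence.

(ii). Let $g(v):=(1+|v/N|^2)^{1-d/2}$ if $d\geq3$, and $g:=1$ otherwise.
Then $\Delta g\leq0$ and $|v|gw\in L^1(\mD_T)$.
Let $\chi$ be a cutoff function on $\mR^d$, equal to $1$ on $\{|v|\leq1\}$ and supported in $\{|v|\leq2\}$.
For $R\geq1$ we have
$$
\Delta\big(g(v)\chi(v/R)\big)\leq C_NR^{-d}1_{\{|v|\leq2R\}}.
$$
Also $u\leq\eps+C_\eps w$ for every $\eps>0$. With $\phi:=\chi(x/L)g(v)\chi(v/R)$, we obtain
$$
\int w(t)\phi\leq\int w_0+\frac CL\int_{\mD_T}|v|gw+C_N\Big(\eps TL^d+C_\eps R^{-d}\int_{\mD_T}w\Big).
$$
Now let $R\to\infty$, $\eps\to0$, $L\to\infty$ and $N\to\infty$, in this order.
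\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $\omega$ be the least concave modulus of continuity of $\Psi$ on $[0,\max_i\|f_i\|_\infty]$.
By (\ref{Kato}) and Lemma \ref{Trace}, Lemma \ref{Glob} applies to $w=(f_1-f_2)^+$ and $u=(\Psi(f_1)-\Psi(f_2))^+$.
This gives (\ref{contr}) for almost all $t$. By continuity and Fatou's lemma, it holds for all $t$.
\end{proof}

\section{Application to Density Dependent SDEs}

In this section $\Psi(s)=s^m$ with $m>1-1/d$. Theorem \ref{Main2} determines the time marginals of (\ref{SDE}).
To determine the law, we also need uniqueness for the linear equation with coefficient $f^{m-1}$,
which is degenerate or singular on $\{f=0\}$. We renormalize by a convex function and absorb the error terms
into the degenerate dissipation, a device used in \cite{LL} and \cite{Zh}.

\begin{proposition}\label{LinU}
Let $f\in L^\infty(\mD_T)$ be a generalized solution and $a:=f^{m-1}$.
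Suppose that $|g|\leq f$, that $Yg=\Delta(ag)$ in $\mD_T$, and that $g=0$ for $t<s$, where $s>0$. Then $g=0$ a.e.
\end{proposition}

\begin{proof}
On $O:=\{f>0\}$ the coefficient $a$ is positive, continuous and in $H^1_{loc}$.
Since $D_\sigma(ag)=(\tau_\sigma a)D_\sigma g+gD_\sigma a$, Lemma \ref{Diff} shows that $g\in H^1_{loc}(O)$.
Put $h:=g/f$ on $O$ and $h:=0$ elsewhere. Then $|h|\leq1$ and $h\in H^1_{loc}(O)$, and on $O$,
$$
Y(fh^2)=2h\,\Delta(f^mh)-h^2\Delta f^m=\Delta(f^mh^2)-2f^m|\nabla h|^2.
$$
For $k\in(0,1)$ let $\eta$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,k]$ and to $1$ on $[2k,\infty)$,
with $k|\eta'|+k^2|\eta''|\leq C$. We write $\eta,\eta'$ for $\eta(f),\eta'(f)$.
Let $0\leq\chi\in C^\infty_c(\mD_T)$. The function $fh^2\eta^2\chi$ is in $H^1$ and has compact support in $O$,
so $\int Y(fh^2\eta^2\chi)=0$. Using $Y\eta^2=2\eta\eta'\Delta f^m$ and integrating by parts, we get
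$$
2\int f^m|\nabla h|^2\eta^2\chi=\int h^2\eta^2(fY\chi+f^m\Delta\chi)+R_k,
$$
where
$$
R_k:=\int f^mh^2\,\nabla\eta^2\cdot\nabla\chi-\int\chi\,\nabla(f^mh^2)\cdot\nabla\eta^2
-2\int\nabla f^m\cdot\nabla(f\eta\eta'h^2\chi).
$$
These three integrands vanish outside $A_k:=\{k\leq f\leq2k\}\cap\operatorname{supp}\chi$.
By (\ref{mu}), $I_k:=k^{m-2}\int_{A_k}|\nabla f|^2\to0$ as $k\downarrow0$. By Young's inequality,
\begin{align*}
|R_k|&\leq C\int_{A_k}\Big(k^{m-1}|\nabla f|\big(|\nabla\chi|+\chi\eta|\nabla h|\big)+k^{m-2}|\nabla f|^2\chi\Big)\\
&\leq\int f^m|\nabla h|^2\eta^2\chi+C_\chi\big(I_k+I_k^{1/2}\big).
\end{align*}
Letting $k\downarrow0$, we obtain $Y(fh^2)\leq\Delta(f^mh^2)$ in all of $\mD_T$.
Since $f^mh^2\leq C(fh^2)^{m\wedge1}$, Lemma \ref{Glob} (i) gives $fh^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
(Uniqueness): Let $\mP$ and $\mP'$ be the laws of two solutions with bounded densities, and let $Z_t=(X_t,V_t)$.
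By It\^o's formula both densities are generalized solutions. By Theorem \ref{Main2} they equal the same function $f$.
We now use the induction of Stroock and Varadhan \cite[Section 6.2]{SV}.
Suppose that $(Z_{t_1},\dots,Z_{t_n})$ has the same law under $\mP$ and $\mP'$, where $0<t_1<\dots<t_n$.
Let $\xi$ be a Borel function of this vector with values in $[0,1]$.
For $t\geq t_n$, the measures $\mE[\xi;Z_t\in\cdot\,]$ and $\mE'[\xi;Z_t\in\cdot\,]$ have densities between $0$ and $f(t)$.
These densities solve $Yg=\Delta(f^{m-1}g)$, are weakly continuous in $t$, and agree at $t=t_n$.
Their difference, extended by zero to $t<t_n$, vanishes by Proposition \ref{LinU}.
Hence all finite dimensional distributions at positive times agree. By path continuity, $\mP=\mP'$.

(Existence): This part is standard; see \cite{HWZ} for $m\leq1$. First let $0\leq f_0\in C^\infty_c$.
Take smooth functions $\Psi^{(n)}\to\Psi$, locally uniformly, with positive derivatives,
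and smooth bounded $1$-Lipschitz fields $b_n(v)\to v$. The uniformly parabolic problem
$$
\p_tf_n+b_n(v)\cdot\nabla_xf_n=\Delta\Psi^{(n)}(f_n)+n^{-1}\Delta_xf_n,\qquad f_n(0)=f_0,
$$
has a classical solution with $0\leq f_n\leq\|f_0\|_\infty$. Differentiating the equation and using Kato's inequality,
we get $\|\nabla_xf_n(t)\|_1\leq C$ and $\|\nabla_vf_n(t)\|_1\leq C(1+t)$, uniformly in $n$.
By the Aubin--Lions lemma, a subsequence converges in $L^1_{loc}$ to a generalized solution.
For a bounded probability density $f_0$, we approximate it in $L^1$ by uniformly bounded functions in $C^\infty_c$
and use (\ref{contr}). This gives a bounded generalized solution $f\in L^\infty(0,T;L^1)$.
It conserves mass: test with $\psi_R$ and use that $J_R\to0$, as in the proof of Lemma \ref{Glob}.

Since $m>1-1/d$, H\"older's inequality gives
$$
\int_{\mD_T}\frac{f^{m-1}+|x\cdot v|}{1+|x|^2+|v|^2}\,f<\infty.
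$$
Under this integrability condition, the superposition principle of \cite{BRS} states that a weakly continuous probability
solution of the linear Fokker--Planck equation is the family of marginals of a solution of the martingale problem.
We apply it with drift $(v,0)$ and diffusion coefficient $f^{m-1}$ in $v$, and obtain a weak solution of (\ref{SDE}).
\end{proof}

\section{Unbounded Generalized Solutions}

A pair $(w,u)\in C^\infty_c(\mR^{1+2d})^2$ with $Yw=\Delta u$ will be called a wave.
Testing with $t$ and $|v|^2$ shows that both components of a wave have integral zero.
The following lemma has no analogue for $\p_tw=\Delta u$.

\begin{lemma}\label{Wave}
There is a wave $(w_*,u_*)$ supported in $B_1$ with $\int w_*u_*>0$.
\end{lemma}

\begin{proof}
Let $D:=\nabla_x\cdot\nabla_v$. Then $\Delta Y=Y\Delta+2D$. So for $\phi\in C^\infty_c(B_1)$ and $\psi:=\Delta\phi$,
$$
w_*:=\Delta\psi,\qquad u_*:=Y\psi-2D\phi
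$$
is a wave. The same commutation relation gives $\int\Delta\psi\,Y\psi=\int\psi D\psi$. Hence
$$
\int w_*u_*=-\int\psi D\psi=\int\nabla_x\psi\cdot\nabla_v\psi.
$$
This is positive for $\phi=\phi_0\cos(N(x_1+v_1))$ with $0\neq\phi_0\in C^\infty_c(B_1)$ and $N$ large.
\end{proof}

We insert this wave into a Baire category argument of the kind used in \cite{DS}.
For constructions with unbounded values, see also \cite{AFS}.

\begin{proof}[Proof of Theorem \ref{Main4}]
Let $\rho:=\int w_*u_*/(\|w_*\|_2\|u_*\|_2)$ and $m_0:=\rho^{-2}$, so that $\gamma:=\min\{m,1/m\}<\rho^2$.
For a pair $U=(w,u)$, write $(P,R):=(w,u)$ if $m<1$, and $(P,R):=(u,w)$ if $m>1$.
In both cases $u=w^m$ means $R=P^\gamma$.
Fix $\kappa\in(\gamma,\rho^2)$, and then $\beta\in(0,1)$ so small that
$$
\kappa(1+\beta)<\rho^2,\qquad p:=1+(\kappa-\gamma)\beta<1/\gamma.
$$
Put $\alpha:=1+\kappa\beta$ and
$$
\cU:=\{P>0,\ 0<R<P^\gamma\},\qquad G(U):=P^\alpha R^{-\beta},\qquad J(U):=P-RP^{1-\gamma}.
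$$
On $\cU$ we have $G\geq P^p$ and $J>0$.

{\it Step 1: constant states.}
Let $(\pi_1,\pi_2)$ be the $(P,R)$-components of $(w_*,u_*)$, each normalized so that $\fint_{B_1}\pi_i^2=1$.
For $\sigma_1,\sigma_2>0$,
\begin{align*}
&\fint_{B_1}(1+\eps\sigma_1\pi_1)^\alpha(1+\eps\sigma_2\pi_2)^{-\beta}\\
&\qquad=1+\frac{\eps^2}2\Big(\alpha(\alpha-1)\sigma_1^2-2\alpha\beta\rho\,\sigma_1\sigma_2+\beta(\beta+1)\sigma_2^2\Big)+O(\eps^3).
\end{align*}
The quadratic form is indefinite because $\alpha\rho^2>\kappa(1+\beta)$.
So we can fix $\sigma_1,\sigma_2>0$ such that $|\sigma_i\pi_i|\leq1/3$ and the mean above is less than $1$ for all $\eps\in(0,1]$.

Given a constant state $U\in\cU$, put $\eps:=1-RP^{-\gamma}\in(0,1)$.
Let $\Theta_U$ be the pair whose $(P,R)$-components are
$$
(\eps\sigma_1P\,\pi_1\circ S,\ \eps\sigma_2R\,\pi_2\circ S),\qquad S(t,x,v):=(\tau t,\tau x,v).
$$
Composition with $S$ multiplies $Y$ by $\tau$ and does not affect $\Delta$.
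Hence $\Theta_U$ is a wave for exactly one $\tau=\tau(U)>0$, which depends continuously on $U$.
This wave is supported in $E_U:=S^{-1}B_1$. Since
$$
(1-\eps)(1+\eps/3)<1-\eps/3\leq(1-\eps/3)^\gamma,
$$
the values of $U+\Theta_U$ lie in a compact subset of $\cU$. Moreover,
\begin{equation}\label{cell}
\fint_{E_U}G(U+\Theta_U)<G(U),\qquad\fint_{E_U}|\Theta_U|\geq c_0J(U),
\end{equation}
where $c_0:=\sigma_1\fint_{B_1}|\pi_1|$ does not depend on $U$.

{\it Step 2: variable states.}
Let $\varrho$ be the Gaussian solution of $Y\varrho=\Delta\varrho$ with $\varrho(0)=f_0$.
Since $0<\varrho<1$, the pair $U_0:=(\varrho,\varrho)$ takes values in $\cU$.
Also $\int_{\mD_T}G(U_0)=\int_{\mD_T}\varrho^{\alpha-\beta}<\infty$.
Let $\cX_0$ be the set of all $U:\mD_T\to\cU$ such that $U-U_0$ is a wave supported in $\mD_T$ and
$\int G(U)\leq\int G(U_0)$. For $U\in\cX_0$,
$$
\int P=\int R=T,\qquad\int P^p\leq\int G(U_0),\qquad\int R^{1/\gamma}\leq T.
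$$
So $\cX_0$ is bounded in $L^1\cap L^p$.

Let $U\in\cX_0$ and let $O\Subset\mD_T$ be open. We claim that there are waves $\Theta_j$ with
\begin{equation}\label{pert}
U+\Theta_j\in\cX_0,\qquad\Theta_j\rightharpoonup0\ \text{ in }L^p,\qquad\int_O|\Theta_j|\geq\frac{c_0}4\int_OJ(U).
\end{equation}
For $z\in O$, dilate and translate $\Theta_{U(z)}$ to a wave $\Theta$ supported in the cell $E:=z\circ\delta_rE_{U(z)}$.
By (\ref{cell}) and continuity, for all small $r$ the pair $U+\Theta$ takes values in $\cU$, and
$$
\int_EG(U+\Theta)\leq\int_EG(U),\qquad\int_E|\Theta|\geq\frac{c_0}2\int_EJ(U).
$$
On $O$ the parameter $\tau(U(z))$ stays in a compact subset of $(0,\infty)$, so the cells are uniformly comparable to balls.
By Vitali's theorem, there are finitely many disjoint cells of this kind in $O$, with $r<1/j$,
which carry half of $\int_OJ(U)$. Let $\Theta_j$ be the sum of the corresponding waves.
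The $\Theta_j$ are uniformly bounded and have mean zero on each cell, so they tend weakly to zero. This proves (\ref{pert}).

{\it Step 3: conclusion.}
Let $\cX$ be the weak closure of $\cX_0$ in $L^p(\mD_T)^2$. It is compact and metrizable, and it is infinite by (\ref{pert}).
The identity map from $\cX$ to $L^p$ with the norm topology is a pointwise limit of continuous finite rank maps.
By Baire's theorem its continuity points are dense in $\cX$, so there are infinitely many.

Let $U=(w,u)$ be one of them, and take $U_j\in\cX_0$ with $U_j\rightharpoonup U$. Fix $O\Subset\mD_T$.
By (\ref{pert}), there are $U_j'\in\cX_0$ with $U_j'\rightharpoonup U$ and $\int_O|U_j'-U_j|\geq\frac{c_0}4\int_OJ(U_j)$.
Both sequences converge to $U$ in norm. By Fatou's lemma, $J(U)=0$ a.e.\ on $O$, hence on $\mD_T$.
Together with $0\leq R\leq P^\gamma$, this gives $u=w^m$.
The linear equation $Yw=\Delta u$ with initial value $f_0$ passes to weak limits,
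so $f:=w$ is a generalized solution with initial value $f_0$.

Finally, every element of $\cX_0$ satisfies $\int w(t)=1$ and
$$
\frac{\dif}{\dif t}\int(|x|^2+|v|^2)w\leq\int(|x|^2+|v|^2)w+2d\int u.
$$
Since $\int_{\mD_T}u=T$, the second moments are bounded uniformly on $\cX_0$.
Thus the moment bound and the unit mass pass to the limit for almost all $t$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{RH}}

As in \cite{DR}, we freeze the coefficient at its mean with respect to the measure $w\,\dif z$.
We do this at every scale, and sum the errors by a martingale estimate.
By scaling and Lemma \ref{Abs}, it suffices to prove that for all $q\in(1,2]$,
\begin{equation}\label{A1}
\int_{B_{1/4}}w^q\leq C\Big(\int_{B_1}w\Big)^q+C(q-1)\int_{B_1}w^q,
\end{equation}
with $C$ independent of $q$. Below, $C$ is also independent of the parameter $\theta\in(0,1/100)$ until $\theta$ is fixed.

Let $k\in C^\infty_c(B_3)$ be a probability density with $k\geq c>0$ on $B_2$, and let $r_n:=\theta^{n+1}$.
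Let $\xi_0,\xi_1,\dots$ be independent with density $k$.
Let $Z_0$ be independent of them and distributed according to Lebesgue measure on $B_{3/4}$;
we do not normalize the underlying finite measure $\mP$. Put
$$
Z_{n+1}:=Z_n\circ\delta_{r_n}\xi_n,\qquad\cF_n:=\sigma(Z_0,\dots,Z_n).
$$
Then $Z_n$ converges to $Z_\infty=Z_n\circ\delta_{r_n}\Xi_n\in B_1$, where
$\Xi_n=\xi_n\circ\delta_\theta\Xi_{n+1}$ is independent of $\cF_n$.
The common density $K$ of the $\Xi_n$ is an average of right translates of $k$ by elements of $B_{4\theta}$.
Hence $K\in C^\infty_c(B_4)$, $\|K\|_{C^3}\leq C$ and $K\geq c$ on $B_1$.
For $n\leq\infty$, the density of $Z_n$ is at most $1$, and it equals $1$ on $B_{1/2}$.

Extend $w$ by zero and define
$$
w_n(z):=\int w^{z,r_n}K,\qquad a_n(z):=\frac1{w_n(z)}\int(aw)^{z,r_n}K,
$$
with $a_n:=\lambda$ where $w_n=0$. For $z\in B_{1/2}$, let
$$
\omega_n(z):=\big|w^{z,r_n}-w_n(z)\big|_{-3},\qquad\nu_n(z):=\big|\big((a-a_n(z))w\big)^{z,r_n}\big|_{-1}.
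$$
Since $K\geq c$ on $B_1$, we have $\omega_n+\nu_n\leq Cw_n$. Put
$$
\mathsf D_n:=\int_{B_{1/2}}\omega_n^2w_n^{q-2},\qquad\mathsf V_n:=\int_{B_{1/2}}\nu_n^2w_n^{q-2},
$$
where the integrands are zero on $\{w_n=0\}$.

{\it Step 1.} We show that
\begin{equation}\label{A2}
\sum_n\mathsf V_n\leq C\int_{B_1}w^q.
\end{equation}
Let $\tilde\mP:=w(Z_\infty)\mP$. Then
$$
M_n:=w_n(Z_n)=\mE[w(Z_\infty)|\cF_n],\qquad A_n:=a_n(Z_n)=\tilde\mE[a(Z_\infty)|\cF_n]
$$
are martingales under $\mP$ and $\tilde\mP$, respectively. Write $d_j:=A_{j+1}-A_j$.
Let $\phi\in C^\infty_c(B_1)$ with $\|\phi\|_{C^1}\leq1$, and let $\psi:=\phi/K$, so that $\|\psi\|_{C^1}\leq C$. Then
$$
\int\big((a-a_n(z))w\big)^{z,r_n}\phi=w_n(z)\sum_{j\geq n}\tilde\mE\big[d_j\psi(\Xi_n)\,\big|\,Z_n=z\big].
$$
The variable $\psi(\Xi_n)$ differs by at most $C\theta^{j-n}$ from $\psi(\delta_{1/r_n}(Z_n^{-1}\circ Z_j))$.
The latter is $\cF_j$-measurable, and so it is orthogonal to $d_j$. By the Cauchy--Schwarz inequality,
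$$
\nu_n(z)^2\leq Cw_n(z)^2\sum_{j\geq n}\theta^{j-n}\,\tilde\mE[d_j^2\,|\,Z_n=z].
$$
Under $\tilde\mP$, the density of $Z_n$ on $B_{1/2}$ is $w_n$. With $M_j^*:=\sup_{n\leq j}M_n$, we get
$$
\sum_n\mathsf V_n\leq C\sum_j\tilde\mE\big[(M_j^*)^{q-1}d_j^2\big]\leq C\Lambda^2\,\tilde\mE\big[(M_\infty^*)^{q-1}\big].
$$
The second inequality follows by summation by parts from $\tilde\mE[\sum_{j\geq i}d_j^2|\cF_i]\leq\Lambda^2$.
By the inequalities of H\"older and Doob,
$$
\tilde\mE\big[(M_\infty^*)^{q-1}\big]\leq\Big(\frac q{q-1}\Big)^{q-1}\mE\big[w(Z_\infty)^q\big]\leq3\int_{B_1}w^q.
$$
This proves (\ref{A2}).

{\it Step 2.} Fix $n$ and $z\in B_{1/2}$. Apply Lemma \ref{Lin} to $w^{z,r_n}-w_n(z)=h+g$, with $a_0=a_n(z)$ and
$G=((a-a_0)w)^{z,r_n}$. Then $|g|_{-3}\leq C\nu_n$ and $\|h\|_{C^1(B_{1/2})}\leq C(\omega_n+\nu_n)$.
Let $j\in\{n+1,n+2\}$, $z'\in B_{3r_{n+1}}(z)$ and $\phi\in C^\infty_c(B_4)$.
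A change of variables gives $\int w^{z',r_j}\phi=\int w^{z,r_n}\tilde\phi$, where $\tilde\phi$ is supported in $B_{7\theta}$,
has the same integral and $L^1$-norm as $\phi$, and satisfies $\|\tilde\phi\|_{C^3}\leq C_\theta\|\phi\|_{C^3}$ with $C_\theta\geq1$.
Therefore
$$
\Big|\int\big(w^{z',r_j}-w_n(z)-h(0)\big)\phi\Big|\leq Ce\|\phi\|_{C^3},\qquad e:=\theta\omega_n(z)+C_\theta\nu_n(z).
$$
Write $s:=w_{n+1}(z)$. Using this with general $\phi$ and with $\phi=K$, we obtain
\begin{equation}\label{A3}
\omega_{n+1}(z)\leq Ce,\qquad|w_{n+2}(z')-s|\leq C_1e,\qquad w_n(z)\leq s+Ce/\theta.
\end{equation}
The last bound gives $w_n\leq C\theta^{-1}(s+e)$. As $1<q\leq2$, it follows that
\begin{equation}\label{A4}
e^2(s+e)^{q-2}\leq C\theta^{-1}e^2w_n^{q-2}\leq\big(C\theta\omega_n^2+C_\theta'\nu_n^2\big)w_n^{q-2}.
\end{equation}
Since $\omega_{n+1}\leq C\min\{e,s\}$, we also have $\omega_{n+1}^2s^{q-2}\leq Ce^2(s+e)^{q-2}$.
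Hence $\mathsf D_{n+1}\leq C\theta\mathsf D_n+CC'_\theta\mathsf V_n$. We now fix $\theta$ with $C\theta\leq1/2$.
Since $\mathsf D_0\leq C\int_{B_1}w^q$, (\ref{A2}) gives
\begin{equation}\label{A5}
\sum_n(\mathsf D_n+\mathsf V_n)\leq C\int_{B_1}w^q.
\end{equation}

{\it Step 3.} Let $\xi$ be a random variable with density $k$ on a probability space, with expectation $\mathbf E$.
The variable $\eta:=w_{n+2}(z\circ\delta_{r_{n+1}}\xi)$ is nonnegative and has mean $s$.
By (\ref{A3}), $|\eta-s|\leq C_1e$. We claim that
\begin{equation}\label{A6}
\mathbf E\eta^q-s^q\leq C(q-1)e^2(s+e)^{q-2}.
\end{equation}
If $s\geq2C_1e$, this follows from Taylor's formula. Otherwise $\eta\leq L:=3C_1e$, and
$$
\mathbf E\eta^q-s^q\leq s(L^{q-1}-s^{q-1})\leq(q-1)L^{q-1}s\log(L/s)\leq(q-1)L^q,
$$
which again gives (\ref{A6}).

Let $B^{(n)}:=B_{1/4+4r_n}\subset B_{1/2}$. Then $B^{(n+2)}\subset B^{(n+1)}\circ\delta_{r_{n+1}}\xi$.
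By the right invariance of Lebesgue measure, (\ref{A6}) and (\ref{A4}),
$$
\int_{B^{(n+2)}}w_{n+2}^q\leq\int_{B^{(n+1)}}\mathbf E\eta^q\leq\int_{B^{(n+1)}}w_{n+1}^q+C(q-1)(\mathsf D_n+\mathsf V_n).
$$
We have $w_1\leq C\int_{B_1}w$ and $w_n\to w$ a.e.
Summing over $n$ and using (\ref{A5}) and Fatou's lemma, we obtain (\ref{A1}). \qed

\end{document}
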